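\documentclass[12pt]{iopart}

\def\tr{{\rm tr}\,}

\begin{document}

\title{Fixed point stability without the fastest decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The $\eta$ conjecture of Vicari and Zinn-Justin states that, in a $\Phi^4$
  theory with a single quadratic invariant, the infrared stable fixed point
  has the largest critical exponent $\eta$. We show that it is false in every
  dimension $d=4-\varepsilon$ sufficiently close to four. The counterexample
  is a five-coupling theory of a real $m\times n$ matrix field, invariant
  under signed permutations of rows and of columns. For suitable large
  integers $m$ and $n$, with $n/m$ close to $106$, it has a unique stable
  fixed point. This fixed point is reached from an unstable one whose
  exponent $\eta$ is strictly larger. We compute the difference of the two
  exponents, and we prove that higher loop orders cannot change its sign,
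  uniformly in $m$ and $n$. The multicritical version of the conjecture fails
  as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A $\Phi^4$ theory for an $N$-component field usually has several
renormalization-group (RG) fixed points (FPs). The critical behaviour is
governed by a stable one, at which all eigenvalues of the stability matrix
have positive real parts. If the symmetry allows only one quadratic
invariant, each FP has a single exponent $\eta$, and the critical two-point
function decays as $1/|x|^{d-2+\eta}$.

Vicari and Zinn-Justin \cite{VZ} conjectured that in such theories the stable
FP has the largest $\eta$. In its refined form, the conjecture compares only
FPs connected by RG trajectories that start from the Gaussian FP. They proved
it for a fixed theory at leading order in $\varepsilon=4-d$. At that order the
$\beta$ function is the gradient of a potential $U$ \cite{WZ}, the stable FP
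has the lowest value of $U$ (see also \cite{Michel,RS}), and $\eta$ is
proportional to $-U$. They also tested the conjecture in many
three-dimensional models, and extended it to multicritical points.

Later work has left the question open. A functional RG study \cite{BE} of
coupled order parameters mostly supports the conjecture in $d=3$. It finds
several stable FPs for $d<3$, without deciding the refined statement. The
three-dimensional cubic model at large $N$ has $\eta=\eta_{\rm
  Ising}+0.00123/N+\cdots$ \cite{Binder}, which has the conjectured sign. The
gradient property has recently been established to all orders
\cite{Reehorst}, but beyond leading order it does not tie $\eta$ to the value
of the potential. We know of no earlier counterexample to the refined
conjecture.

In this paper we establish the following result:

{\em For every sufficiently small $\varepsilon>0$ there is a $\Phi^4$ theory
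  with a single quadratic invariant whose unique stable FP in
  $d=4-\varepsilon$ has a smaller exponent $\eta$ than an unstable FP. Both
  FPs are reached from the Gaussian FP, and an RG trajectory leads from the
  unstable FP to the stable one.}

The number of components is a positive integer, the couplings are real, and
the quartic potential is positive at both FPs. The theory therefore belongs to
the class considered in \cite{VZ}. Since $N$ grows as $\varepsilon$ decreases,
there is no conflict with the leading-order theorem at fixed $N$. What fails
is the conjecture itself, and it fails at arbitrarily weak coupling.

The construction uses several known ideas. FPs with one quadratic invariant
come in pairs that differ through the $O(N)$-symmetric coupling \cite{BLZ}.
At one loop a pair merges when the bound of Rychkov and Stergiou is saturated
\cite{OS,RS,HJOO}. At large $N$ the flow within a pair is a double-trace flow
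\cite{GK,DKR}. The new ingredients are a next-to-leading formula for the
change of $\eta$ along this flow, and a family of models in which the two-loop
terms destroy the pair as $\varepsilon$ increases. Shortly before the pair
disappears, the order of its two exponents is reversed.

Section~\ref{model} defines the model and states the result precisely.
Section~\ref{proof} contains the proof. In Sec.~\ref{checks} we compare our
formulas with known series and explain the mechanism. Multicritical points are
treated in Sec.~\ref{multi}. The algebra and the all-order power counting are
in the appendix.

\section{The $B_m\otimes B_n$ $\Phi^4$ model}
\label{model}

Let $\Phi_{\alpha i}$ be a real $m\times n$ matrix, with $m<n$. Capital
indices stand for pairs, $I=(\alpha,i)$. We impose invariance under $B_m\times
B_n$, the signed permutations of the rows and of the columns. The field is a
tensor product of two absolutely irreducible representations, so the only
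invariant two-index tensor is $\delta_{IJ}$. In an invariant monomial each row
label and each column label occurs an even number of times. This leaves five
quartic invariants:
\begin{eqnarray}
&&O_1=\sum_{\alpha,i}\Phi_{\alpha i}^4,\qquad
O_2=\sum_\alpha\Big(\sum_i\Phi_{\alpha i}^2\Big)^2,\qquad
O_3=\sum_i\Big(\sum_\alpha\Phi_{\alpha i}^2\Big)^2,\nonumber\\
&&O_4=\tr(\Phi\Phi^T\Phi\Phi^T),\qquad O_5=(\tr\Phi\Phi^T)^2 .
\end{eqnarray}
We use the notation
\begin{equation}
\fl
N=mn,\qquad M=m+n,\qquad \xi=\frac{n}{M},\qquad
p=\xi(1-\xi)=\frac{mn}{M^2},\qquad t=\frac{1}{N+2}.
\end{equation}
The critical Hamiltonian density is $\frac12(\partial_\mu\Phi_I)^2+V$, with
\begin{equation}
\fl
V=\frac{1}{4!}\lambda_{IJKL}\Phi_I\Phi_J\Phi_K\Phi_L
=\frac{w}{24}O_1+\frac18\Big(\frac{x}{n}O_2+\frac{y}{m}O_3
+\frac{g}{M}O_4+\frac{f}{N}O_5\Big).
\label{V}
\end{equation}
The couplings are renormalized by minimal subtraction, and a factor
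$1/16\pi^2$ is absorbed in them. We trade $f$ for the coupling $z$ defined by
$\lambda_{IIKL}=z\,\delta_{KL}$. It satisfies $z=w+x+y+g+f$ up to terms of
relative order $1/M$.

Two properties hold at every loop order (\ref{appB}):

(i) The $\beta$ functions of $w,x,y,g,z$ and the function $\eta$ are
polynomials in these couplings. Their coefficients are smooth functions of
$\xi\in(0,1)$ and of $1/M$, including at $1/M=0$.

(ii) In $\beta_w,\beta_x,\beta_y,\beta_g$ and $\eta$, all terms that depend on
$z$ have coefficients of order $t$.

Thus the loop expansion is uniform in the size of the matrix.

Define $\rho_1=w+x+\xi g$ and $\rho_2=w+y+(1-\xi)g$. For $M\to\infty$ the
one-loop flow is triangular (\ref{appA}):
\begin{eqnarray}
&&\beta_w=-\varepsilon w+3w^2,\qquad \beta_g=-\varepsilon g+g^2,\nonumber\\
&&\beta_{\rho_j}=-\varepsilon\rho_j+\rho_j^2+2w^2+pg^2\qquad(j=1,2),
\label{oneloop}\\
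&&\beta_z=-\varepsilon z+z^2+2w^2+3pg^2 .\nonumber
\end{eqnarray}
We are interested in the pair of zeros
\begin{equation}
\fl
w=\frac{\varepsilon}{3},\qquad g=\varepsilon,\qquad
\rho_j=\frac{\varepsilon}{2}\Big(1+\sqrt{\textstyle\frac19-4p}\Big),\qquad
z=\frac{\varepsilon}{2}\Big(1\pm\sqrt{\textstyle\frac19-12p}\Big).
\label{pair}
\end{equation}
They merge at $p=1/108$, that is, at $n/m=53+6\sqrt{78}\approx106$. We
therefore take
\begin{equation}
\frac{108\,mn}{(m+n)^2}=1-\tau\varepsilon,\qquad m+n\ge\varepsilon^{-2}.
\label{regime}
\end{equation}

As usual in the $\varepsilon$-expansion, we consider FPs whose couplings are
of order $\varepsilon$, and we truncate the RG functions at an arbitrary loop
order $L\ge3$. How small $\varepsilon$ must be may depend on $L$, but not on
$m$ and $n$. The precise result is as follows.

{\em Let $\tau$ range over a compact subset of $(11/54,\infty)$, let
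  $\varepsilon$ be small enough, and let $m<n$ satisfy
  Eq.~(\ref{regime}). Then the model has exactly one stable FP $\lambda_+$. It
  also has a FP $\lambda_-$ with one unstable direction. There are RG
  trajectories from the Gaussian FP to $\lambda_-$ and to $\lambda_+$, and
  from $\lambda_-$ to $\lambda_+$. The potential $V$ is positive at both FPs,
  and their exponents satisfy}
\begin{equation}
\eta_+-\eta_-=\frac{\varepsilon^{7/2}}{54N}\,\sqrt{\tau-\frac{11}{54}}\;
\Big[\tau-\frac{11}{36}+O(\varepsilon)\Big],
\label{main}
\end{equation}
{\em uniformly in $m$ and $n$. In particular, for each fixed $\tau$ with
  $11/54<\tau<11/36$, one has $\eta_+<\eta_-$ at small $\varepsilon$.}

Suitable integers exist for every small $\varepsilon$. At fixed
$M\ge\varepsilon^{-2}$, changing $m$ by one changes $108p$ by less than
$108\varepsilon^2$. Hence $\tau$ can be brought within $O(\varepsilon)$ of
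$1/4$, which lies inside the interval. This gives the statement of the
introduction.

\section{Proof within the $\varepsilon$-expansion}
\label{proof}

Throughout this section $\zeta=z/\varepsilon$ is bounded, $p$ is close to
$1/108$, and $M\ge\varepsilon^{-2}$, so that $t=O(\varepsilon^4)$. By (i), all
remainders come from Taylor expansions of smooth functions. The estimates
therefore hold uniformly, and also for the first two derivatives with respect
to $\zeta$.

\subsection{The RG functions}

For invariant symmetric tensors we define
\begin{eqnarray}
\fl
\langle\lambda,\lambda'\rangle=N^{-1}\lambda_{IJKL}\lambda'_{IJKL},\qquad
(\lambda\vee\lambda)_{IJKL}=\lambda_{IJPQ}\lambda_{PQKL}+2\ {\rm perms},
\nonumber\\
\fl
a(\lambda)=\langle\lambda,\lambda\rangle,\qquad
b(\lambda)={\textstyle\frac13}\langle\lambda,\lambda\vee\lambda\rangle,\qquad
c(\lambda)=N^{-1}\lambda_{IJKL}\lambda_{IJPQ}\lambda_{KPRS}\lambda_{LQRS}.
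\end{eqnarray}
Since $\lambda_{IKLP}\lambda_{JKLP}=a(\lambda)\delta_{IJ}$, the standard RG
functions (see, for example, Eq.~(3.6) of \cite{OS}) become
\begin{eqnarray}
\fl
\beta=-\varepsilon\lambda+\lambda\vee\lambda
-(\lambda_{IJPQ}\lambda_{KPRS}\lambda_{LQRS}+5\ {\rm perms})
+{\textstyle\frac13}a(\lambda)\lambda+O(\lambda^4),\label{beta}\\
\fl
\eta={\textstyle\frac16}a(\lambda)-{\textstyle\frac18}b(\lambda)+O(\lambda^4).
\label{eta}
\end{eqnarray}
The terms displayed in $\beta$ are the gradient, with respect to
$\langle\cdot,\cdot\rangle$, of
\begin{equation}
U=-{\textstyle\frac12}\varepsilon\,a(\lambda)+b(\lambda)
-{\textstyle\frac32}c(\lambda)+{\textstyle\frac1{12}}a(\lambda)^2 .
\label{U}
\end{equation}

We write $\lambda=D+tzT$, where
$T_{IJKL}=\delta_{IJ}\delta_{KL}+\delta_{IK}\delta_{JL}+\delta_{IL}\delta_{JK}$
and $D$ is traceless. The couplings $w,x,y,g$ are linear coordinates for $D$.
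The contractions listed in \ref{appA} give
\begin{eqnarray}
a(\lambda)&=&a(D)+3tz^2,\nonumber\\
b(\lambda)&=&b(D)+6tz\,a(D)+(t+6t^2)z^3,\label{abc}\\
c(\lambda)&=&c(D)+8tz\,b(D)+(2t+24t^2)z^2a(D)+(5t^2+12t^3)z^4 .\nonumber
\end{eqnarray}
The metric is $\langle\delta D,\delta D\rangle+3t\,\delta z^2$. Taking the
gradient of $U$, for couplings of order $\varepsilon$, we find
\begin{eqnarray}
\fl
\beta_z=-\varepsilon z+z^2+2a(D)-4b(D)-{\textstyle\frac53}z\,a(D)
+O(\varepsilon^4),\label{betaz}\\
\fl
\beta_D=-(\varepsilon-12tz+5tz^2+72t^2z^2)D+(1-12tz)(D\vee D)_0
+\beta_2(D)+O(\varepsilon^4).\label{betaD}
\end{eqnarray}
The subscript $0$ denotes the traceless part, and $\beta_2(D)$ is the gradient
of $-\frac32c(D)+\frac1{12}a(D)^2$. By (ii), the $z$-dependent part of the
remainder in Eq.~(\ref{betaD}) is $O(t\varepsilon^4)$.

\subsection{Elimination of four couplings}

At the zeros (\ref{pair}), the first four equations (\ref{oneloop}) have a
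Jacobian with eigenvalues $\varepsilon$ and $\varepsilon\sqrt{1/9-4p}$, each
occurring twice. These do not vanish at $p=1/108$. By the implicit function
theorem, applied to $D/\varepsilon$, the equation $\beta_D=0$ has a unique
nearby solution $D(z)$ for each $z$.

Let $D_*(\varepsilon)=\varepsilon D_1+\varepsilon^2D_2+\cdots$ be the solution
at $z=0$, and put $a_2=a(D_1)$, $c_4=c(D_1)$. The first two orders of
Eq.~(\ref{betaD}) are
\begin{equation}
(D_1\vee D_1)_0=D_1,\qquad -D_2+2(D_1\vee D_2)_0+\beta_2(D_1)=0 ,
\end{equation}
where $\vee$ is extended to a symmetric bilinear product. The form
$\langle X,Y\vee Z\rangle$ is totally symmetric. Pairing the two equations
with $D_1$ therefore gives $b(D_1)=a_2/3$ and $\langle
D_1,D_2\rangle=6c_4-a_2^2/3$. Hence
\begin{equation}
\fl
a(D_*)=a_2\varepsilon^2+a_3\varepsilon^3+O(\varepsilon^4),\qquad
b(D_*)={\textstyle\frac13}a_2\varepsilon^3+O(\varepsilon^4),\qquad
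a_3=12c_4-{\textstyle\frac23}a_2^2 .
\label{a3}
\end{equation}

The dependence on $z$ amounts to a rescaling and a shift of $\varepsilon$:
\begin{equation}
D(z)=(1+12tz)\,D_*(\varepsilon-12tz+5tz^2)+O(t\varepsilon^3).
\label{Dz}
\end{equation}
To see this, insert the first term in Eq.~(\ref{betaD}). By (i) and (ii), the
result equals $(1+12tz)$ times the equation satisfied by $D_*$ at the shifted
argument, up to $O(t\varepsilon^4)$. The inverse Jacobian is
$O(1/\varepsilon)$, which gives the stated error.

From Eqs.~(\ref{a3}) and (\ref{Dz}),
\begin{eqnarray}
\fl
a(D(z))=a(D_*)+t\left[-24a_2\varepsilon z+(24a_2-36a_3)\varepsilon^2z
+10a_2\varepsilon z^2\right]+O(t\varepsilon^4),\nonumber\\
\fl
b(D(z))=b(D_*)-12t\,a_2\varepsilon^2z+O(t\varepsilon^4).
\end{eqnarray}
We insert these in Eqs.~(\ref{abc}) and (\ref{eta}). The higher orders of
$\eta$ vary along the curve $D(z)$ only by $O(t\varepsilon^4)$, because of
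(ii) and because $D(z)-D_*=O(t\varepsilon)$. Thus, along this curve,
\begin{equation}
\fl
\eta=\eta_*+t\varepsilon^2\Big\{\frac{\zeta^2}{2}-4a_2\zeta
+\varepsilon\Big[\Big(\frac{19}{4}a_2-6a_3\Big)\zeta+\frac53a_2\zeta^2
-\frac{\zeta^3}{8}\Big]+O(\varepsilon^2)\Big\},
\label{etaz}
\end{equation}
where $\eta_*$ does not depend on $\zeta$.

\subsection{The two fixed points and their exponents}

On the same curve, Eq.~(\ref{betaz}) becomes
\begin{eqnarray}
&&B(\zeta)\equiv\varepsilon^{-2}\beta_z=\zeta^2-s_1\zeta+s_2+O(\varepsilon^2),
\label{B}\\
&&s_1=1+{\textstyle\frac53}a_2\varepsilon,\qquad
s_2=2a_2+(2a_3-{\textstyle\frac43}a_2)\varepsilon .\nonumber
\end{eqnarray}
The discriminant is $s_1^2-4s_2=r+k\varepsilon+O(\varepsilon^2)$, where
\begin{equation}
r=1-8a_2,\qquad
k={\textstyle\frac{26}{3}}a_2-8a_3
={\textstyle\frac{26}{3}}a_2+{\textstyle\frac{16}{3}}a_2^2-96c_4 .
\label{rk}
\end{equation}
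The function $B$ is strictly convex, with minimum
$-(r+k\varepsilon)/4+O(\varepsilon^2)$. It thus has exactly two zeros
$\zeta_-<\zeta_+$ whenever $r+k\varepsilon$ exceeds a fixed positive multiple
of $\varepsilon$. They define the FPs $\lambda_\pm$.

Dividing $B(\zeta_+)-B(\zeta_-)=0$ by $\zeta_+-\zeta_-$ gives
$\zeta_++\zeta_-=s_1+O(\varepsilon^2)$. Then $B(\zeta_+)=0$ gives
$\zeta_+\zeta_-=s_2+O(\varepsilon^2)$, and so
\begin{equation}
(\zeta_+-\zeta_-)^2=r+k\varepsilon+O(\varepsilon^2).
\label{split}
\end{equation}
We now take the divided difference of Eq.~(\ref{etaz}) between $\zeta_+$ and
$\zeta_-$. The monomials $\zeta,\zeta^2,\zeta^3$ become $1$, $s_1$ and
$s_1^2-s_2$, up to $O(\varepsilon^2)$. The remainder stays $O(\varepsilon^2)$,
because its derivative is of that order. The braces become
\begin{equation}
\fl
\frac{1-8a_2}{2}+\varepsilon\Big(\frac{15}{2}a_2-6a_3-\frac18\Big)
+O(\varepsilon^2)
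=\frac r2+\varepsilon\Big(\frac34k-\frac r8\Big)+O(\varepsilon^2).
\end{equation}
We obtain
\begin{equation}
\eta_+-\eta_-=\frac{t\varepsilon^2}{2}\,(\zeta_+-\zeta_-)
\Big[\Big(1-\frac\varepsilon4\Big)r+\frac32k\varepsilon+O(\varepsilon^2)\Big].
\label{general}
\end{equation}
For $r=O(\varepsilon)$, the existence of the pair is decided by the sign of
$r+k\varepsilon$, while the order of the exponents is decided by the sign of
$r+\frac32k\varepsilon$. These signs can differ when $k<0$.

For our model we show in \ref{appC} that
\begin{equation}
a_2=\frac19+\frac32p+O(1/M),\qquad c_4=\frac1{81}+\frac12p^2+O(1/M).
\label{a2c4}
\end{equation}
Up to $O(1/M)$, it follows that
\begin{equation}
r=\frac19-12p,\qquad k=-\frac{38}{243}+\frac{133}{9}p-36p^2 .
\end{equation}
At $p=1/108$ the second expression is $(-152+133-3)/972=-11/486$, which is
negative. In the regime (\ref{regime}) we therefore have
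\begin{equation}
\fl
r+k\varepsilon=\frac\varepsilon9\Big(\tau-\frac{11}{54}\Big)+O(\varepsilon^2),
\qquad
r+\frac32k\varepsilon=\frac\varepsilon9\Big(\tau-\frac{11}{36}\Big)
+O(\varepsilon^2).
\end{equation}
Together with Eqs.~(\ref{split}) and (\ref{general}), this proves
Eq.~(\ref{main}).

\subsection{Stability and RG trajectories}

Divide the couplings by $\varepsilon$ and multiply the RG time by
$\varepsilon$. By (i), the flow is then a smooth perturbation of the system
(\ref{oneloop}) with $\varepsilon=1$ and $p=1/108$, which we call the limiting
flow. Both $\lambda_\pm/\varepsilon$ tend to its double zero $\Lambda_0$,
given by Eq.~(\ref{pair}).

{\em Stability.} The eigenvalues at $\Lambda_0$ are
$1,1,\sqrt{2/27},\sqrt{2/27}$ and $0$. Hence four eigenvalues at $\lambda_\pm$
have positive real parts, and the fifth is real. By the Schur complement
formula, the determinant of the stability matrix is a positive multiple of
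$B'(\zeta_\pm)$. Convexity gives $B'(\zeta_+)>0>B'(\zeta_-)$. So $\lambda_+$
is stable, and $\lambda_-$ has one unstable direction.

{\em Uniqueness.} Every FP with couplings of order $\varepsilon$ is close to a
zero of the limiting flow. The eigenvalues there are $6w-1$, $2g-1$,
$2\rho_j-1$ and $2\zeta-1$. A zero other than $\Lambda_0$ has $w=0$, or $g=0$,
or $2\rho_j-1=-\sqrt{2/27}$ for some $j$. Each case gives a strictly negative
eigenvalue, which persists under the perturbation. The only FPs near
$\Lambda_0$ are $\lambda_\pm$, so $\lambda_+$ is the only stable FP.

{\em Trajectories.} We use the centre manifold theorem with parameters
(\cite{SSTC}, Ch.~5). It applies to an equilibrium with one zero eigenvalue
and all other directions contracting. For all nearby parameters, it provides a
locally invariant curve that contains all nearby equilibria. It also provides
a foliation of a neighbourhood by strong stable leaves, which are transverse
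to the curve and continuous in the parameters. Points in the leaf of an
equilibrium converge to it.

The arc of this curve between $\lambda_-$ and $\lambda_+$ contains no other
FP. It is therefore a trajectory, and in the infrared it ends at $\lambda_+$.

In the limiting flow, the ray $s\Lambda_0$, $0<s<1$, is a trajectory that
leaves the Gaussian FP and approaches $\Lambda_0$ exponentially. It thus lies
in the leaf of $\Lambda_0$. Choose a short segment that crosses this leaf
transversally at a point of the ray. The Gaussian FP is a hyperbolic source,
so all points of the segment come from it, also in the perturbed flow. For
small $\varepsilon$ the segment meets the leaves of both $\lambda_+$ and
$\lambda_-$. Hence both FPs are reached from the Gaussian FP.

The positivity of $V$ is shown in \ref{appC}. This completes the proof.

\section{Verifications and origin of the violation}
\label{checks}

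\subsection{Comparison with known series}

Equations (\ref{split}) and (\ref{general}) use only properties (i) and (ii)
and the nondegeneracy of $D_1$. They can therefore be tested on other
large-$N$ models.

{\em The $O(N)$ model.} Here $D=0$, $r=1$ and $k=0$, and $\lambda_-$ is
Gaussian. Equation (\ref{general}) gives
$\eta=\varepsilon^2/2N-\varepsilon^3/8N$, the known result \cite{MZ}.

{\em The cubic model.} Here $a_2=1/9$ and $c_4=1/81$, so $r=1/9$ and
$k=-38/243$. The pair consists of the cubic and the decoupled Ising FPs. We
get
\begin{equation}
\eta_{\rm cubic}-\eta_{\rm Ising}
=\frac1N\Big(\frac{\varepsilon^2}{54}-\frac{331\,\varepsilon^3}{5832}
+\cdots\Big).
\end{equation}
This is the $1/N$ term of the known series \cite{KS}
\begin{equation}
\fl
\eta_{\rm cubic}=\frac{(N+2)(N-1)}{54N^2}\varepsilon^2
+\frac{(N-1)(109N^3-222N^2+1728N-1696)}{5832N^4}\varepsilon^3+\cdots .
\end{equation}

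{\em The $O(m)\otimes O(n)$ model.} Here $w=0$, $a_2=3p/2$ and $c_4=p^2/2$.
The chiral and antichiral FPs merge near $p=1/12$, where $k=5/6$. The
condition $r+k\varepsilon=0$ gives
\begin{equation}
\frac nm=5+2\sqrt6-\Big(5+\frac{25}{2\sqrt6}\Big)\varepsilon ,
\end{equation}
which is the large-$m$ limit of the known boundary $n^+(m)$ \cite{PRV}. Since
$k>0$, this pair obeys the conjecture.

The last two checks test separately the two contributions to
Eq.~(\ref{a2c4}). The cubic model has $k<0$ but is far from a merger. The
$O(m)\otimes O(n)$ model reaches a merger but has $k>0$. Our model combines
the two interactions, so that the merger occurs while $k$ is still negative.

\subsection{The exponent $\eta$ and the potential}

Equation (\ref{general}) has a simple interpretation. At a stationary point of
the potential (\ref{U}), one has ${\rm d}U/{\rm d}\varepsilon=-a(\lambda)/2$.
To leading order, therefore,
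\begin{equation}
\eta\simeq-\frac13\,\frac{{\rm d}U}{{\rm d}\varepsilon}.
\end{equation}
At one loop the FP values of $U$ are proportional to $\varepsilon^3$, so $U$
and its derivative order the FPs in the same way. This is the situation of
\cite{VZ}.

Near the merger, instead, integrating $\partial U/\partial z=3t\beta_z$
between the two FPs gives
\begin{equation}
U_--U_+\simeq\frac t2\,\varepsilon^3(r+k\varepsilon)^{3/2}>0 .
\end{equation}
One third of the $\varepsilon$-derivative of this expression reproduces
Eq.~(\ref{general}) for $r=O(\varepsilon)$. The stable FP still has the lower
potential. But for $k<0$ the gap $U_--U_+$ closes at $\varepsilon=r/|k|$, and
it must decrease before it closes. The conjecture fails where it decreases,
that is, for $2r/(3|k|)<\varepsilon<r/|k|$.

\section{Multicritical behaviours and lower dimensions}
\label{multi}

For theories with several quadratic invariants, it was conjectured in
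\cite{VZ} that the stable FP maximizes the trace of the matrix $\eta$. This
fails too.

Add to our model an $O(N')$ vector $\phi$, with fixed $N'\ge5$. The new
quartic terms are $(\phi^2)^2$ and $\phi^2\,\tr\Phi\Phi^T$. Consider the
products of $\lambda_\pm$ with the $O(N')$ FP. The first new term has the
eigenvalue $\varepsilon+O(\varepsilon^2)$. The eigenvalue of the second is the
sum of the dimensions of $\phi^2$ and $\tr\Phi\Phi^T$, minus $d$, namely
\begin{equation}
\varepsilon\Big(\zeta_\pm+\frac{N'+2}{N'+8}-1\Big)+O(\varepsilon^2).
\end{equation}
The remainder is uniform, by the bound on two-point graphs in \ref{appB}.
Since $\zeta_\pm\to1/2$, this eigenvalue is positive. The product containing
$\lambda_+$ is therefore stable, and it is reached from the product containing
$\lambda_-$. Along this flow $\tr\eta$ changes by $N(\eta_+-\eta_-)$, which is
negative for $11/54<\tau<11/36$.

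Our argument does not extend to $\varepsilon=1$. It shows that no interval of
dimensions ending at $d=4$ is free of counterexamples, so the conjecture
cannot follow from an argument valid for all $d<4$. Whether it holds in
exactly three dimensions remains open.

\appendix

\section{Tensor algebra}
\label{appA}

Put $X=x/n$, $Y=y/m$, $G=g/M$ and $F=f/N$. Let $R_\alpha=\sum_i\Phi_{\alpha
  i}^2$, $C_i=\sum_\alpha\Phi_{\alpha i}^2$ and $S=\tr\Phi\Phi^T$. The Hessian
of the potential (\ref{V}) is given by
\begin{eqnarray}
\fl
2V_{\alpha i,\gamma j}=w\,\delta_{\alpha\gamma}\delta_{ij}\Phi_{\alpha i}^2
+X\delta_{\alpha\gamma}(\delta_{ij}R_\alpha+2\Phi_{\alpha i}\Phi_{\alpha j})
+Y\delta_{ij}(\delta_{\alpha\gamma}C_i+2\Phi_{\alpha i}\Phi_{\gamma i})
\nonumber\\
+\,G\left[\delta_{\alpha\gamma}(\Phi^T\Phi)_{ij}
+\delta_{ij}(\Phi\Phi^T)_{\alpha\gamma}+\Phi_{\alpha j}\Phi_{\gamma i}\right]
\nonumber\\
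+\,F(\delta_{\alpha\gamma}\delta_{ij}S+2\Phi_{\alpha i}\Phi_{\gamma j}).
\label{hess}
\end{eqnarray}
Its trace gives $z=w+(n+2)X+(m+2)Y+(M+1)G+(N+2)F$. The one-loop function
$\beta_V=-\varepsilon V+\frac12V_{IJ}V_{IJ}$ gives
\begin{eqnarray}
\fl
\beta_w=-\varepsilon w+3w^2+6w(2X+2Y+G+2F)+24XY,\nonumber\\
\fl
\beta_X=-\varepsilon X+(n+8)X^2+2w(X+G)+4XY+2(n+5)XG+12XF,\nonumber\\
\fl
\beta_G=-\varepsilon G+(M+4)G^2+4(X+Y)G+12GF,\\
\fl
\beta_F=-\varepsilon F+(N+8)F^2+3G^2+2XY+2(X+Y)G\nonumber\\
+\,2F\left[w+(n+2)X+(m+2)Y+(M+1)G\right].\nonumber
\end{eqnarray}
The function $\beta_Y$ follows from $\beta_X$ by exchanging $(X,n)$ and
$(Y,m)$. Letting $M\to\infty$ at fixed $w,x,y,g,f,\xi$ gives
Eq.~(\ref{oneloop}).

To obtain Eq.~(\ref{abc}), substitute $D+tzT$ at each vertex. Terms with
exactly one $D$ vanish, since $D$ is traceless. The terms without $D$ involve
\[
\fl
a(T)=3(N+2),\qquad b(T)=(N+2)(N+8),\qquad c(T)=(N+2)(5N+22).
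\]
In $b$, each of the three positions of a single $T$ gives $2a(D)$. The graph
of $c$ has four vertices, two doubly linked pairs and four singly linked
pairs. Each position of a single $T$ gives $2b(D)$. Two $T$'s on a singly
linked pair give $4a(D)$. Two $T$'s on a doubly linked pair give $(N+6)a(D)$,
because
\[
T_{IJPQ}T_{PQKL}=(N+4)\delta_{IJ}\delta_{KL}+2\delta_{IK}\delta_{JL}
+2\delta_{IL}\delta_{JK}.
\]
The total coefficient of $t^2z^2a(D)$ in $c$ is thus $2N+28$.

\section{Power counting to all orders}
\label{appB}

We prove (i) and (ii) by an extension of the usual double-line counting
\cite{tH}. In minimal subtraction, the RG functions are sums over connected
graphs. Each graph has a numerical coefficient, independent of $m$ and $n$,
times an index sum. Graphs with tadpole subgraphs do not contribute.

Each vertex is a sum of elementary tensors. An elementary tensor equates the
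row indices of its four legs either all together or in pairs, and likewise the
column indices. For (rows, columns), the patterns are (all, all) for $O_1$,
(all, pairs) for $O_2$, and (pairs, all) for $O_3$. For $O_4$ there are two
different pairings, and for $O_5$ the same pairing twice. The weights are
$1,1/n,1/m,1/M$ and $1/N$, respectively.

The lines of a graph fall into classes with equal row index, and into classes
with equal column index. Each class with no external leg gives a factor $m$ or
$n$. Every term is therefore a smooth function of $\xi$ times an integer power
of $M$, which we call its degree.

{\em A connected vacuum graph has degree at most two.} We reduce the graph in
three steps.

First, cut every $O_5$ vertex into its two pairs of legs. Each cut leaves the
classes unchanged, removes a weight of degree $-2$, and creates at most one
new connected component. It therefore suffices to treat graphs without $O_5$.

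Second, replace every $O_2$ or $O_3$ vertex by $O_1$. Each replacement lowers
the number of classes by at most one and removes a weight of degree $-1$. So
the degree does not decrease.

Third, choose an Euler circuit, and replace every $O_1$ vertex by the two
lines along which the circuit traverses it. The graph stays connected, and the
number of classes does not decrease.

What remains is a closed line, of degree two, or a connected ribbon graph with
$v$ vertices $O_4$ and $2v$ edges. In the second case the classes are the
faces. The degree is then the Euler characteristic of a closed connected
surface, which is at most two.

{\em Property (i).} Joining the legs of a connected two-point graph multiplies
it by $N$, so its degree is at most zero.

In a connected four-point graph, every class contains an even number of
external legs. The external indices thus follow one of the five patterns. Join
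the legs along a pairing that occurs in this pattern, or along any pairing for
$O_1$. This closes $2,3,3,3,4$ further classes for $O_1,\ldots,O_5$,
respectively. The coefficients of these five structures therefore have degrees
at most $0,-1,-1,-1,-2$. These are the degrees of the weights in
Eq.~(\ref{V}). Hence the $\beta$ functions of $w,x,y,g,f$ contain only
non-positive powers of $M$. The change of variable from $f$ to $z$ is linear
and regular at $1/M=0$, which proves (i).

{\em Property (ii).} The coupling $z$ enters only through $f$. Take a graph
with an $O_5$ vertex, and cut this vertex. If the graph stays connected, the
previous bounds apply to the cut graph. The weight $1/N$ then suppresses the
original graph by a further factor of order $t$.

Otherwise the graph falls into two pieces, each with an even number of
external legs. If one piece has none, it is a tadpole. If both have two, each
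piece is proportional to a Kronecker delta, and the graph contributes only to
$O_5$. This proves (ii).

\section{The invariants $a_2$ and $c_4$, and the sign of the potential}
\label{appC}

Regard $\lambda$ as a self-adjoint operator on symmetric $N\times N$ matrices,
$K_{IJ}\mapsto\lambda_{IJPQ}K_{PQ}$. It is obtained from Eq.~(\ref{hess}) by
replacing $\Phi_I\Phi_J$ with $K_{IJ}$. The terms proportional to $X,Y,G,F$
that contain no index sum have operator norm $O(1/M)$. The remaining operator
acts as follows.

On the $N$ diagonal matrices it is $w+(x+\xi g)\Pi_1+(y+(1-\xi)g)\Pi_2+f\Pi_0$.
Here $\Pi_1$, $\Pi_2$ and $\Pi_0$ average over $i$, over $\alpha$ and over
both, and have ranks $m$, $n$ and $1$. On the $m(m-1)/2$ matrices
$\delta_{ij}K_{\alpha\gamma}$ with vanishing diagonal, it equals $\xi g$. On
the $n(n-1)/2$ matrices $\delta_{\alpha\gamma}K_{ij}$ with vanishing diagonal,
it equals $(1-\xi)g$. It vanishes on the orthogonal complement.

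By Weyl's inequality, the neglected terms move each eigenvalue by $O(1/M)$.
The whole space has dimension $O(M^4)$. For bounded couplings and $s=3,4$ we
thus have
\begin{equation}
N^{-1}\tr\lambda^s=w^s+\frac p2\left[\xi^{s-2}+(1-\xi)^{s-2}\right]g^s+O(1/M).
\end{equation}
For $D_1$, the couplings are $w=1/3$ and $g=1$, up to $O(1/M)$. The case $s=3$
gives $a_2=3b(D_1)=1/9+3p/2+O(1/M)$. The case $s=4$ gives
\begin{equation}
e\equiv N^{-1}\tr D_1^4=\frac1{81}+\frac p2(1-2p)+O(1/M).
\end{equation}
Now $D_1\vee D_1=D_1+2a_2tT$. The squared norm of the left side is $3e+6c_4$,
and that of the right side is $a_2+O(t)$. Hence $c_4=1/81+p^2/2+O(1/M)$, which
proves Eq.~(\ref{a2c4}).

Finally, let $\sigma_{\alpha i}=\Phi_{\alpha i}^2$. Since $g>0$ at
$\lambda_\pm$ and $O_4\ge O_2$, we have
\begin{equation}
8V\ge\frac w3|\sigma|^2+(x+\xi g)|\Pi_1\sigma|^2+y|\Pi_2\sigma|^2
+f|\Pi_0\sigma|^2 .
\end{equation}
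Up to $O(\varepsilon/M)$, the eigenvalues of this quadratic form are
\[
\fl
\frac w3,\qquad \rho_1-\frac23w,\qquad \rho_2-\frac23w-(1-\xi)g,\qquad
z-\frac23w-(1-\xi)g .
\]
At $\Lambda_0$ one has $w=1/3$, $g=1$, $\rho_j>1/2$, $z=1/2$ and $1-\xi<0.01$,
so all four are positive. Therefore $V>0$ for $\Phi\ne0$ at both FPs, when
$\varepsilon$ is small.

\end{document}
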